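\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ddim}{\mathrm{ddim}}
\newcommand{\Lp}[1]{\left\|#1\right\|_{L^p}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\ufl}{ufl}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\con}{con}
\let\epsilon\varepsilon

\title{A Short Proof of Dimension Reduction for Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
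Huang, Jiang, Krauthgamer and Yue [STOC 2025] proved that a Gaussian linear map preserves the optimal value of Uniform Facility Location (UFL) on a Euclidean set of doubling dimension $\ddim$, within factor $1\pm\epsilon$ and with probability $1-\delta$, if the target dimension is $m=O(\epsilon^{-2}\,\ddim\cdot\log(\ddim/(\epsilon\delta)))$. Facilities may be placed anywhere in the ambient space. Their proof uses a randomized metric decomposition together with the dimension-reduction theorem for $k$-median.

We give a short, self-contained proof that uses neither, and that yields the better bound $m=O(\epsilon^{-2}(\ddim+\log(1/\delta)))$. Its core is a deterministic inequality: under an arbitrary map, the UFL value drops by at most a sum of local errors, one for each data point. For a Gaussian map, each of these errors is bounded by a standard net argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

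The Johnson--Lindenstrauss Lemma~\cite{JL84} maps any $n$ points in $\RR^d$ to $O(\epsilon^{-2}\log n)$ dimensions while changing every distance by a factor in $1\pm\epsilon$. The map is \emph{oblivious}, meaning that it is drawn without looking at the points. If only the value of one optimization problem has to survive, far fewer dimensions may suffice. For $k$-median, one can replace $\log n$ by $\log(k/\epsilon)$~\cite{MMR19}. For nearest-neighbor search, the target dimension is governed by the \emph{doubling dimension} of the data~\cite{IN07}, a measure of intrinsic dimension that never exceeds $\log n$. This paper concerns a result of the second kind for facility location.

\paragraph{Uniform Facility Location (UFL).}
Given a finite set $X\subset\RR^d$, one chooses a finite set of \emph{facilities} $F\subset\RR^d$ and pays
\[
  \cost(X,F):=|F|+\sum_{x\in X}\dist(x,F),
\]
where $\dist(x,F)$ is the Euclidean distance from $x$ to the closest point of $F$. Any other uniform price for opening a facility reduces to price $1$ by scaling. We write $\ufl(X)$ for the minimum cost. Two features make dimension reduction difficult here. The number of facilities may be as large as $|X|$, and the facilities need not belong to $X$, so the doubling dimension of $X$ does not constrain them.

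\subsection{Results}

A \emph{random linear map} $\pi\colon\RR^d\to\RR^m$ is given by $\pi(x)=Gx/\sqrt m$, where the $m\times d$ matrix $G$ has independent $N(0,1)$ entries.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ for which the following holds. Let $0<\epsilon,\delta<1$ and $\ddim,d\ge1$, and let $\pi\colon\RR^d\to\RR^m$ be a random linear map with
\[
  m\ \ge\ c\,\epsilon^{-2}\big(\ddim+\log(1/\delta)\big).
\]
Then every finite $X\subset\RR^d$ of doubling dimension at most $\ddim$ satisfies
\[
  \Pr\big[\ufl(\pi(X))\in(1\pm\epsilon)\ufl(X)\big]\ \ge\ 1-\delta .
\]
\end{theorem}

The main theorem of Huang, Jiang, Krauthgamer and Yue~\cite[Theorem 1.1]{HJKY25} is the same statement with $m=O(\epsilon^{-2}\,\ddim\cdot\log(\delta^{-1}\epsilon^{-1}\ddim))$. Theorem~\ref{thm:main} implies it, removes the factor $\log(\ddim/\epsilon)$, and makes the dependence on $\log(1/\delta)$ additive. We know of no earlier proof of their theorem other than the original one. Their paper also designs an approximation scheme for UFL, which we do not address.

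Before their work, Narayanan, Silwal, Indyk and Zamir~\cite{NSIZ21} had shown that $m=O(\ddim)$ preserves the value up to a constant factor, and that $m=\Omega(\ddim)$ is needed even for that. The dependence on $\ddim$ in Theorem~\ref{thm:main} is therefore tight for fixed $\epsilon$ and $\delta$. We do not claim that the product $\epsilon^{-2}\,\ddim$ is necessary.

\subsection{Technical Contributions and Highlights}

The proof in~\cite{HJKY25} splits $X$ into parts of bounded UFL value and applies the $k$-median theorem of~\cite{MMR19} to each part. To build the parts, it takes Talwar's random hierarchy~\cite{Tal04}, repairs its badly-cut pairs, and extracts clusters from the bottom up. It must then show that the parts remain nearly independent instances after projection, which requires handling holes in the clusters and proxies for ambient facilities.

We account for the error point by point, so none of these steps is needed. Each $x\in X$ receives a radius $r_x$, with $\sum_x r_x\le3\ufl(X)$, and we prove that \emph{every} map $\phi\colon X\to\RR^m$ satisfies
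\begin{equation}\label{eq:intro}
  \ufl(X)\ \le\ \ufl(\phi(X))+2\sum_{x\in X}\con_\phi(x,2r_x).
\end{equation}
Here $\con_\phi(x,R)$ is the largest additive amount by which $\phi$ shrinks a distance from $x$, when distances are capped at $R$. Inequality~\eqref{eq:intro} uses neither randomness nor doubling dimension. Its error terms involve only data points and radii fixed in advance, so the probabilistic analysis never has to consider the facilities chosen in the target space. The only outside facts we use are textbook ones, such as concentration of the norm of one Gaussian vector.

\subsection{Proof Overview}

The upper bound on $\ufl(\pi(X))$ follows, as in earlier work, by projecting one optimal solution. The lower bound has three steps.

\paragraph{Capping the Connection Costs.}
We read the radii off an optimal solution for $X$. A short exchange argument shows that the optimum does not decrease if each point $x$ may pay $r_x$ instead of connecting to a facility. When pulling a solution back from the target space, we can therefore discard any point that is far from its facility or has a large error.

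\paragraph{Lifting a Facility.}
The remaining clients of a target-space facility are close to one another on the scale of their radii, so their pairwise distances have shrunk by at most their errors. A weighted average of these clients then serves them in the original space at almost the same cost. Together with the first step, this gives~\eqref{eq:intro}.

\paragraph{Bounding the Error of One Point.}
For a random linear map, $\con_\pi(x,R)$ has order $R\sqrt{\ddim/m}$. Chaining handles the points within distance $O(R)$ of $x$, and a union bound over a net shows that farther points do not land near $\pi(x)$. We state this as a moment bound, so that the errors can be summed by the triangle inequality.

\subsection{Related Work}

Our strategy is closest to that of~\cite{NSIZ21}, who analyze the projection around each point at its Mettu--Plaxton radius~\cite{MP03}. They use the sum of these radii as an estimate of the optimum, which loses a constant factor. In~\eqref{eq:intro}, the radii enter only the error term. The average cost of a cluster serves as a local scale, with a similar exchange argument, in~\cite{CPP19}, and connection costs are capped at local radii for algorithmic purposes in~\cite{HMM26}.

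Pulling centers back by an extension theorem of Kirszbraun type~\cite{Kir34} is the approach of~\cite{MMR19}. Lemma~\ref{lem:lift} is an elementary substitute that uses the weights of Weiszfeld's iteration~\cite{Wei37}.

The Gaussian estimates in Section~\ref{sec:gauss} are known in essence, and we prove them for completeness. The split into near and far points follows Indyk and Naor~\cite{IN07}, whose estimates are also used in~\cite{NSIZ21,HJKY25}. Lemma~\ref{lem:incr} is due to Schechtman~\cite{Sch06}, and Lemma~\ref{lem:ball} is its usual consequence by chaining (see~\cite{LMPV17}). Averaging worst-case local distortions also appears in work on maximization problems~\cite{GJK+25} and on discrete $k$-clustering~\cite{JKS+26}. Our contribution is inequality~\eqref{eq:intro}, which reduces the theorem to these estimates.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $B(x,R)$ for the closed ball of radius $R$ around $x$. For a finite set $F$, we let $F(x)$ be a point of $F$ closest to $x$, with ties broken in a fixed way, and we set $\dist(x,\emptyset)=\infty$. The set $X$ is finite and nonempty. An image $\phi(X)$ is counted with multiplicities; this makes no difference for $\pi$, which is almost surely injective on $X$. Logarithms are in base $2$, and $O(\cdot)$ hides only universal constants.

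\begin{definition}[Doubling dimension~\cite{GKL03}]
The set $X$ has \emph{doubling dimension} at most $\ddim$ if, for all $x\in X$ and $R>0$, the set $X\cap B(x,R)$ is covered by at most $2^{\ddim}$ balls of radius $R/2$ with centers in $X$.
\end{definition}

By induction, $X\cap B(x,R)$ is then covered by at most $2^{j\cdot\ddim}$ balls of radius $2^{-j}R$ with centers in $X$, for every integer $j\ge0$.

For a real random variable $W$ and $p\ge1$, let $\Lp{W}:=(\E|W|^p)^{1/p}$. A standard Gaussian has $L^p$-norm $O(\sqrt p)$. Bounding a maximum of $p$-th powers by their sum gives
\begin{equation}\label{eq:max}
  \Big\|\max_{i\le n}|W_i|\Big\|_{L^p}\ \le\ n^{1/p}\max_{i\le n}\Lp{W_i}.
\end{equation}

\begin{proposition}[The image of one vector]
Let $\pi\colon\RR^d\to\RR^m$ be a random linear map and let $\theta\in\RR^d$ be a unit vector. For all $p\ge1$ and $t>0$,
\begin{align}
  \big\|\,\|\pi(\theta)\|-1\,\big\|_{L^p}&\le O\big(\sqrt{p/m}\big),\label{eq:norm}\\
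  \Pr\big[\|\pi(\theta)\|\le t\big]&\le(2t)^m.\label{eq:small}
\end{align}
\end{proposition}

\begin{proof}
The vector $g=\sqrt m\,\pi(\theta)$ is a standard Gaussian in $\RR^m$. The variable $\|g\|-\sqrt m$ is subgaussian with a universal constant, which is equivalent to~\eqref{eq:norm}; see~\cite[Theorem 3.1.1 and Proposition 2.5.2]{Ver18}. For~\eqref{eq:small}, Markov's inequality gives
\[
  \Pr\big[\|g\|^2\le t^2m\big]\le \exp(m/2)\cdot\E\exp\big(-\|g\|^2/(2t^2)\big)=\exp(m/2)\,(1+t^{-2})^{-m/2}\le(2t)^m.\qedhere
\]
\end{proof}

\section{A Pointwise Error Bound for UFL}\label{sec:det}

This section is deterministic and applies to every finite $X\subset\RR^d$. We state its two lemmas first. The radii $r_x>0$ that appear in them depend only on $X$ and are constructed in Section~\ref{sec:radii}.

\begin{lemma}[Capped connection costs]\label{lem:cap}
The radii satisfy $\sum_{x\in X}r_x\le3\ufl(X)$. Moreover, for every finite (possibly empty) $F\subset\RR^d$,
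\[
  \ufl(X)\ \le\ |F|+\sum_{x\in X}\min\{\dist(x,F),\,r_x\}.
\]
\end{lemma}

\begin{definition}[Local contraction]
For a map $\phi\colon X\to\RR^m$, a point $x\in X$ and $R>0$, let
\[
  \con_\phi(x,R):=\max_{y\in X}\Big(\min\{\|x-y\|,R\}-\|\phi(x)-\phi(y)\|\Big).
\]
Taking $y=x$ shows that this quantity is nonnegative.
\end{definition}

\begin{lemma}[Lower bound for $\ufl(\phi(X))$]\label{lem:lower}
For every map $\phi\colon X\to\RR^m$,
\[
  \ufl(X)\ \le\ \ufl(\phi(X))+2\sum_{x\in X}\con_\phi(x,2r_x).
\]
\end{lemma}

\subsection{The Construction of the Radii}\label{sec:radii}

Fix an optimal solution $F^*$ for $X$. For $f\in F^*$, let $C_f:=\{x\in X:F^*(x)=f\}$, which is nonempty by optimality. Define the average cost of this cluster, and the radii of its points, by
\[
  \rho_f:=\frac1{|C_f|}\Big(1+\sum_{x\in C_f}\|x-f\|\Big),
  \qquad\qquad
  r_x:=\|x-f\|+2\rho_f\quad\text{for }x\in C_f .
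\]

\subsection{Proof of Lemma~\ref{lem:cap}: Capped Connection Costs}

\begin{proof}[Proof of Lemma~\ref{lem:cap}]
The first claim holds because $\sum_f|C_f|\rho_f=\ufl(X)$ and $\sum_x\dist(x,F^*)\le\ufl(X)$.

For the second claim, we extend $F$ to a solution whose cost is at most the right-hand side. Consider each $f\in F^*$ separately.
\begin{itemize}
\item If $\dist(f,F)\le2\rho_f$, then every $x\in C_f$ has $\dist(x,F)\le r_x$. We connect $x$ to $F$ and pay exactly $\min\{\dist(x,F),r_x\}$.
\item If $\dist(f,F)>2\rho_f$, we open $f$ and connect all of $C_f$ to it, which costs $|C_f|\rho_f$. For $x\in C_f$, both $\dist(x,F)$ and $r_x$ are at least $2\rho_f-\|x-f\|$. Hence
\[
  \sum_{x\in C_f}\min\{\dist(x,F),r_x\}\ \ge\ 2|C_f|\rho_f-\sum_{x\in C_f}\|x-f\|\ \ge\ |C_f|\rho_f .
\]
\end{itemize}
Summing over $f\in F^*$ and adding the opening cost $|F|$ proves the claim.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lower}: Lower Bound for $\ufl(\phi(X))$}

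We first show how to pull back a single facility.

\begin{lemma}[Lifting a facility]\label{lem:lift}
Let $Y\subset\RR^d$ be finite and nonempty, let $\phi\colon Y\to\RR^m$, and let $f\in\RR^m$. Put $a_x:=\|\phi(x)-f\|$, and suppose that numbers $e_x\ge0$ satisfy
\begin{equation}\label{eq:hyp}
  \|x-y\|\le\|\phi(x)-\phi(y)\|+e_x\qquad\text{for all $x,y\in Y$ with $a_y\le a_x$.}
\end{equation}
Then some $z\in\RR^d$ satisfies $\sum_{x\in Y}\|x-z\|\le\sum_{x\in Y}(a_x+2e_x)$.
\end{lemma}

\begin{proof}
Let $b_x:=a_x+2e_x$. If some $b_y=0$, then $\phi(y)=f$, and $z=y$ works by~\eqref{eq:hyp}. So assume that all $b_x$ are positive.

When $a_y\le a_x$, we have $\|\phi(x)-\phi(y)\|\le2a_x$, and squaring~\eqref{eq:hyp} gives
$\|x-y\|^2-\|\phi(x)-\phi(y)\|^2\le4a_xe_x+e_x^2\le b_x^2-a_x^2$.
By symmetry, all $x,y\in Y$ satisfy
\begin{equation}\label{eq:sq}
  \|x-y\|^2\le\|\phi(x)-\phi(y)\|^2+(b_x^2-a_x^2)+(b_y^2-a_y^2).
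\end{equation}
Draw $x$ and $y$ independently from $Y$, choosing each point $u$ with probability proportional to $1/b_u$, and let $z:=\E x$. Recall that i.i.d.\ random vectors $U,U'$ satisfy $\frac12\E\|U-U'\|^2=\E\|U-\E U\|^2\le\E\|U-w\|^2$ for every fixed $w$. Using this in both spaces, together with~\eqref{eq:sq}, we get
\[
  \E\|x-z\|^2=\tfrac12\E\|x-y\|^2\le\E\|\phi(x)-f\|^2+\E[b_x^2-a_x^2]=\E b_x^2 .
\]
In other words, $\sum_x\|x-z\|^2/b_x\le\sum_xb_x$. By the Cauchy--Schwarz inequality,
\[
  \sum_{x\in Y}\|x-z\|\le\Big(\sum_{x\in Y}\frac{\|x-z\|^2}{b_x}\Big)^{1/2}\Big(\sum_{x\in Y}b_x\Big)^{1/2}\le\sum_{x\in Y}b_x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $F'$ be an optimal solution for $\phi(X)$. For $x\in X$, put
\[
  a_x:=\dist(\phi(x),F'),\qquad e_x:=\con_\phi(x,2r_x),\qquad b_x:=a_x+2e_x .
\]
For $f\in F'$, let $Y_f:=\{x\in X: F'(\phi(x))=f\text{ and }b_x<r_x\}$. If $x,y\in Y_f$ and $a_y\le a_x$, then the definition of $e_x$ gives
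\[
  \min\{\|x-y\|,2r_x\}\ \le\ \|\phi(x)-\phi(y)\|+e_x\ \le\ 2a_x+e_x\ <\ 2r_x .
\]
The minimum is therefore $\|x-y\|$, and the first inequality is exactly~\eqref{eq:hyp}. Hence, for each nonempty $Y_f$, Lemma~\ref{lem:lift} provides $z_f\in\RR^d$ with $\sum_{x\in Y_f}\|x-z_f\|\le\sum_{x\in Y_f}b_x$.

Apply Lemma~\ref{lem:cap} to the set $F$ of these points $z_f$. A point $x\in Y_f$ contributes at most $\|x-z_f\|$, and a point in none of the sets $Y_f$ contributes at most $r_x\le b_x$. Thus
\[
  \ufl(X)\ \le\ |F'|+\sum_{x\in X}b_x\ =\ \ufl(\phi(X))+2\sum_{x\in X}e_x.\qedhere
\]
\end{proof}

\section{Local Contraction of a Random Linear Map}\label{sec:gauss}

From now on, $X$ has doubling dimension at most $\ddim$ and $\pi\colon\RR^d\to\RR^m$ is a random linear map. This section proves the following estimate.

\begin{lemma}[Error of one point]\label{lem:point}
For all $x\in X$, $R>0$ and $4\,\ddim\le p\le m$,
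\[
  \Lp{\con_\pi(x,R)}\ \le\ O\big(\sqrt{p/m}\big)\cdot R .
\]
\end{lemma}

\subsection{Distortion Inside a Ball}

For $v\in\RR^d$, write $Z(v):=\|\pi(v)\|-\|v\|$.

\begin{lemma}[Increments~\cite{Sch06}]\label{lem:incr}
For all $u,v\in\RR^d$ and $p\ge1$, we have $\Lp{Z(u)-Z(v)}\le O(\sqrt{p/m})\,\|u-v\|$.
\end{lemma}

\begin{proof}
Assume that $w:=u-v\neq0$, and let $v_t:=v+tw$. Fix $t\in[0,1]$ with $v_t\ne0$, which excludes at most one value. Put $\theta:=v_t/\|v_t\|$, and write $w=\alpha\theta+w'$ with $w'\perp\theta$. Almost surely $\pi(\theta)\neq0$, and then
\[
  \frac{d}{dt}Z(v_t)
  =\Big\langle\pi(w),\frac{\pi(\theta)}{\|\pi(\theta)\|}\Big\rangle-\langle w,\theta\rangle
  =\alpha\big(\|\pi(\theta)\|-1\big)+\Big\langle\pi(w'),\frac{\pi(\theta)}{\|\pi(\theta)\|}\Big\rangle .
\]
Since $w'\perp\theta$, the Gaussian vectors $\pi(w')$ and $\pi(\theta)$ are independent, so the last term has distribution $N(0,\|w'\|^2/m)$. Together with~\eqref{eq:norm}, this bounds the $L^p$-norm of the derivative by $O(\sqrt{p/m})\|w\|$. The function $t\mapsto Z(v_t)$ is Lipschitz, so $Z(u)-Z(v)$ is the integral of its derivative over $[0,1]$. Minkowski's integral inequality finishes the proof.
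\end{proof}

\begin{lemma}[Chaining]\label{lem:ball}
For all $x\in X$, $R>0$ and $p\ge4\,\ddim$,
\[
  \Big\|\max_{y\in X\cap B(x,R)}|Z(y-x)|\Big\|_{L^p}\ \le\ O\big(\sqrt{p/m}\big)\cdot R .
\]
\end{lemma}

\begin{proof}
For $j\ge0$, choose $N_j\subseteq X$ of size at most $2^{j\cdot\ddim}$ such that every $y\in X\cap B(x,R)$ has a point $y_j\in N_j$ within distance $2^{-j}R$. Take $N_0=\{x\}$. Since $X$ is finite, $y_j=y$ for all large $j$, and so
\[
  Z(y-x)=\sum_{j\ge1}\big(Z(y_j-x)-Z(y_{j-1}-x)\big).
\]
As $y$ varies, the pair $(y_{j-1},y_j)$ takes at most $2^{2j\cdot\ddim}\le2^{jp/2}$ values, and always $\|y_j-y_{j-1}\|\le3\cdot2^{-j}R$. By~\eqref{eq:max} and Lemma~\ref{lem:incr}, the norm in the statement is at most
\[
  \sum_{j\ge1}2^{j/2}\cdot O\big(\sqrt{p/m}\big)\cdot2^{-j}R=O\big(\sqrt{p/m}\big)\cdot R.\qedhere
\]
\end{proof}

\subsection{Proof of Lemma~\ref{lem:point}: Error of One Point}

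\begin{proof}[Proof of Lemma~\ref{lem:point}]
After translating and scaling $X$, we may assume that $x=0$ and $R=1$. Let $k_0$ be a universal integer constant, chosen below, and call $y\in X$ \emph{far} if $\|y\|>2^{k_0}$. Let $\mathcal E$ be the event that some far $y$ has $\|\pi(y)\|<1$. In the maximum defining $\con_\pi(0,1)$, the term of a far point is at most $1$, and it is positive only if $\mathcal E$ occurs. Therefore
\[
  \con_\pi(0,1)\ \le\ \max_{y\in X\cap B(0,2^{k_0})}|Z(y)|\ +\ \mathbf 1_{\mathcal E}.
\]
The first summand has $L^p$-norm $O(\sqrt{p/m})$ by Lemma~\ref{lem:ball}. It remains to show that $\Pr[\mathcal E]\le2^{-m}$, since then $\Lp{\mathbf 1_{\mathcal E}}\le2^{-m/p}\le p/m\le\sqrt{p/m}$.

Let $N$ be a maximal set of far points whose pairwise distances exceed $1$. For $u\in N$, define
\[
  M_u:=1+\max_{y\in X\cap B(u,1)}\|\pi(y-u)\|\ \le\ 2+\max_{y\in X\cap B(u,1)}|Z(y-u)| .
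\]
Lemma~\ref{lem:ball} with exponent $m$ gives $\|M_u\|_{L^m}\le K$ for a universal constant $K\ge2$. Every far point is within distance $1$ of $N$, so $\mathcal E$ implies that $\|\pi(u)\|\le M_u$ for some $u\in N$. For a fixed $u$, the bound~\eqref{eq:small} and Markov's inequality give
\[
  \Pr\big[\|\pi(u)\|\le M_u\big]
  \le\Pr\Big[\|\pi(u)\|\le\sqrt{\|u\|}\Big]+\Pr\Big[M_u\ge\sqrt{\|u\|}\Big]
  \le\frac{2^m+K^m}{\|u\|^{m/2}}
  \le\frac{(2K)^m}{\|u\|^{m/2}} .
\]
A ball of radius $1/2$ contains at most one point of $N$. Hence at most $2^{(k+2)\ddim}\le2^{(k+2)m/4}$ points $u\in N$ have $2^k<\|u\|\le2^{k+1}$. A union bound yields
\[
  \Pr[\mathcal E]\ \le\ \sum_{k\ge k_0}\Big(2^{(k+2)/4}\cdot2K\cdot2^{-k/2}\Big)^m
  \ \le\ \Big(3K\sum_{k\ge k_0}2^{-k/4}\Big)^m\ \le\ 2^{-m},
\]
provided that $k_0$ is large enough in terms of $K$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: Dimension Reduction for UFL}

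\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p:=4\,\ddim+\log(1/\delta)$. Taking $c\ge4$ ensures that $p\le m$. The set $\pi(F^*)$ is a feasible solution for $\pi(X)$, so
\[
  \ufl(\pi(X))-\ufl(X)\ \le\ \sum_{x\in X}\big|Z(x-F^*(x))\big| .
\]
In the other direction, Lemma~\ref{lem:lower} gives
\[
  \ufl(X)-\ufl(\pi(X))\ \le\ 2\sum_{x\in X}\con_\pi(x,2r_x).
\]
Both right-hand sides are nonnegative, and neither $F^*$ nor the radii depend on $\pi$. By the triangle inequality in $L^p$, the bound~\eqref{eq:norm} and Lemma~\ref{lem:point},
\[
  \Lp{\ufl(\pi(X))-\ufl(X)}\ \le\ O\big(\sqrt{p/m}\big)\sum_{x\in X}\big(\dist(x,F^*)+r_x\big)\ \le\ K'\sqrt{p/m}\cdot\ufl(X),
\]
where $K'$ is a universal constant and the last step uses Lemma~\ref{lem:cap}. If $c\ge16K'^2$, then $K'\sqrt{p/m}\le\epsilon/2$. Markov's inequality for the $p$-th moment now gives
\[
  \Pr\big[\,|\ufl(\pi(X))-\ufl(X)|>\epsilon\ufl(X)\,\big]\ \le\ 2^{-p}\ \le\ \delta.\qedhere
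\]
\end{proof}

\begin{remark}
The same bound holds when facilities must be data points, which is the setting of~\cite{NSIZ21}. Take $F^*$ to be optimal among subsets of $X$. Lemma~\ref{lem:cap} then holds for all $F\subseteq X$, because its proof opens only facilities of $F^*$. In the proof of Lemma~\ref{lem:lower}, each $f\in F'$ equals $\phi(z_f)$ for some $z_f\in X$. Every $x\in Y_f$ satisfies $\min\{\|x-z_f\|,2r_x\}\le a_x+e_x<2r_x$, and hence $\|x-z_f\|\le b_x$. Lemma~\ref{lem:lift} is thus not needed, and the rest of the proof is unchanged.
\end{remark}

\begin{small}
\begin{thebibliography}{LMPV17}

\bibitem[CPP19]{CPP19}
V.~Cohen-Addad, M.~Pilipczuk, and M.~Pilipczuk.
A polynomial-time approximation scheme for facility location on planar graphs.
In \emph{FOCS}, 2019. arXiv:1904.10680.

\bibitem[GJK+25]{GJK+25}
J.~Gao, R.~Jayaram, B.~Kolbe, S.~Sapir, C.~Schwiegelshohn, S.~Silwal, and E.~Waingarten.
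Randomized dimensionality reduction for Euclidean maximization and diversity measures.
arXiv:2506.00165, 2025.

\bibitem[GKL03]{GKL03}
A.~Gupta, R.~Krauthgamer, and J.~R. Lee.
Bounded geometries, fractals, and low-distortion embeddings.
In \emph{FOCS}, pages 534--543, 2003.

\bibitem[HJKY25]{HJKY25}
L.~Huang, S.~H.-C. Jiang, R.~Krauthgamer, and D.~Yue.
Near-optimal dimension reduction for facility location.
In \emph{STOC}, 2025. arXiv:2411.05432.

\bibitem[HMM26]{HMM26}
M.~Hajiaghayi, M.~Mahdian, and V.~Mirrokni.
Metric facility location at the approximation threshold.
arXiv:2611.35229, 2026.

\bibitem[IN07]{IN07}
P.~Indyk and A.~Naor.
Nearest-neighbor-preserving embeddings.
\emph{ACM Trans. Algorithms}, 3(3):31, 2007.

\bibitem[JKS+26]{JKS+26}
S.~H.-C. Jiang, R.~Krauthgamer, S.~Sapir, S.~Silwal, and D.~Yue.
Dimension reduction for clustering: The curious case of discrete centers.
In \emph{ITCS}, 2026. arXiv:2509.07444.

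\bibitem[JL84]{JL84}
W.~B. Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space.
\emph{Contemporary Mathematics}, 26:189--206, 1984.

\bibitem[Kir34]{Kir34}
M.~D. Kirszbraun.
\"Uber die zusammenziehende und Lipschitzsche Transformationen.
\emph{Fund. Math.}, 22:77--108, 1934.

\bibitem[LMPV17]{LMPV17}
C.~Liaw, A.~Mehrabian, Y.~Plan, and R.~Vershynin.
A simple tool for bounding the deviation of random matrices on geometric sets.
In \emph{Geometric Aspects of Functional Analysis}, Springer, 2017. arXiv:1603.00897.

\bibitem[MMR19]{MMR19}
K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn.
Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians clustering.
In \emph{STOC}, pages 1027--1038, 2019.

\bibitem[MP03]{MP03}
R.~R. Mettu and C.~G. Plaxton.
The online median problem.
\emph{SIAM J. Comput.}, 32(3):816--832, 2003.

\bibitem[NSIZ21]{NSIZ21}
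S.~Narayanan, S.~Silwal, P.~Indyk, and O.~Zamir.
Randomized dimensionality reduction for facility location and single-linkage clustering.
In \emph{ICML}, pages 7948--7957, 2021.

\bibitem[Sch06]{Sch06}
G.~Schechtman.
Two observations regarding embedding subsets of Euclidean spaces in normed spaces.
\emph{Adv. Math.}, 200(1):125--135, 2006.

\bibitem[Tal04]{Tal04}
K.~Talwar.
Bypassing the embedding: algorithms for low dimensional metrics.
In \emph{STOC}, pages 281--290, 2004.

\bibitem[Ver18]{Ver18}
R.~Vershynin.
\emph{High-Dimensional Probability}.
Cambridge University Press, 2018.

\bibitem[Wei37]{Wei37}
E.~Weiszfeld.
Sur le point pour lequel la somme des distances de $n$ points donn\'es est minimum.
\emph{T\^ohoku Math. J.}, 43:355--386, 1937.

\end{thebibliography}
\end{small}

\end{document}
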